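\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large Uniform efficiency of minimax tilting for Gaussian rectangle probabilities}

\vskip 0.3cm
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Minimax tilting, due to Botev (2017), is a standard method for estimating Gaussian rectangle probabilities and for exact sampling from truncated Gaussian laws. Its known efficiency guarantees concern a fixed covariance matrix and an orthant that recedes along a fixed direction. We construct an ordering of the variables under which, in dimension $d$, the estimator never exceeds $(2e)^{d/2}$ times the true probability, for every rectangle and every non-singular covariance matrix. Hence the relative error is bounded in all asymptotic regimes with $d$ fixed, and the sampler needs at most $(2e)^{d/2}$ trials on average. No ordering and no tilt can improve this factor beyond $e^{\lfloor d/2\rfloor}$. With the customary ordering there is no uniform bound at all, already for $d=3$. We also give a dimension-free criterion for vanishing relative error.

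\noindent{\it Key words and phrases}: minimax tilting; GHK simulator; truncated Gaussian distribution; variable ordering; bounded relative error; determinantal measure.

\section{Introduction}
The probability that a Gaussian vector falls into a rectangle is the likelihood in probit models and in models for censored data. It is also the joint default probability in Gaussian models of credit risk. See Genz and Bretz (2009) for background and Durante (2019) for its role in Bayesian probit regression.

Let $X=(X_1,\ldots,X_d)^\top$ be a centred Gaussian vector with non-singular covariance matrix $\Sigma$. Let $I_1,\ldots,I_d$ be non-empty open intervals, possibly unbounded. We assume that $I_k\ne\RR$, since an unrestricted coordinate can be dropped. Our object is
\[
\alpha=\PP(X\in R),\qquad R=I_1\times\cdots\times I_d .
\]
Suppose that $\Sigma$ and $R$ depend on a parameter $u$. An unbiased estimator $Z$ of $\alpha$ has \emph{bounded relative error} if $\EE Z^2/\alpha^2$ stays bounded as $u\to\infty$. It has \emph{vanishing relative error} if this ratio tends to $1$.

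Botev (2017) introduced the minimax tilting estimator and established these properties for fixed $\Sigma$ and orthants $R=\{x>ua\}$, the second one under a non-degeneracy condition. In practice $\alpha$ may also be small because some intervals are narrow, or because strongly correlated coordinates have conflicting constraints. Moreover, $\Sigma$ and $R$ vary freely while a likelihood is maximised. This raises the following problem, which to our knowledge has remained open.

\medskip
\noindent\emph{Can the variables be ordered so that the relative error of minimax tilting is bounded by a function of $d$ alone? If so, how does the best bound grow with $d$?}
\medskip

We show that they can, and that the growth is exponential. The ordering is obtained from one concave maximisation in $d$ variables and $O(d)$ determinants. We do not find the exact base of the exponential.

The paper is arranged as follows. Section 2 recalls the known estimators. Section 3 contains the new ordering and the main results, and Section 4 the lower bounds. Examples are discussed in Section 5. The proofs are in Section 6, and two auxiliary lemmas are in the Appendix.

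\section{Known estimators and orderings}
Fix an ordering of the coordinates and relabel them accordingly. Given $X_1=x_1,\ldots,X_{k-1}=x_{k-1}$, the variable $X_k$ is Gaussian with a mean $m_k(x)$ that is linear in $x$, and with variance $\sigma_k^2>0$. Put $z_k(x)=(x_k-m_k(x))/\sigma_k$, so that $\sum_k z_k(x)^2=x^\top\Sigma^{-1}x$.

For a tilt $\mu\in\RR^d$, generate $\tilde X\in R$ by drawing $\tilde X_k$ from $N(m_k(\tilde X)+\sigma_k\mu_k,\sigma_k^2)$ truncated to $I_k$, for $k=1,\ldots,d$. The likelihood ratio $Z=\exp\psi(\tilde X,\mu)$ is an unbiased estimator of $\alpha$. Here
\begin{equation}\label{psi}
\psi(x,\mu)=\sum_{k=1}^d\Bigl[\frac{\mu_k^2}2-\mu_kz_k(x)+\log\int_{I_k}\varphi_{\sigma_k}\bigl(y-m_k(x)-\sigma_k\mu_k\bigr)\,dy\Bigr],
\end{equation}
and $\varphi_\sigma$ is the $N(0,\sigma^2)$ density. For $\mu=0$ this is the estimator of Genz (1992), known in econometrics as the GHK simulator.

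Minimax tilting uses the $\mu$ that attains
\[
M=\min_{\mu\in\RR^d}\ \sup_{x\in R}\ e^{\psi(x,\mu)} .
\]
We write $Z_{MT}$ for the resulting estimator. Since $0\le Z_{MT}\le M$,
\begin{equation}\label{second}
1\le \frac{\EE Z_{MT}^2}{\alpha^2}\le\frac M\alpha .
\end{equation}
Accepting $\tilde X$ with probability $Z_{MT}/M$ gives an exact sample of $X$ given $X\in R$. The mean number of trials is $M/\alpha$.

The constant $M$ depends on the ordering. The customary choice is the greedy heuristic of Gibson et al.\ (1994), which starts with the coordinate that has the smallest probability $\PP(X_k\in I_k)$; see also Genz and Bretz (2009). Botev's asymptotic theorem instead starts with the constraints that are active at the most likely point of the orthant. These are the constraints that govern the tail asymptotics of Hashorva and H\"usler (2003). Our construction can be viewed as a non-asymptotic version of this second choice.

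\section{A determinantal ordering}
For $x\in I_k$ define
\begin{equation}\label{rho}
\rho_k(x)=\frac1e\,\inf_{\theta\in\RR}\int_{I_k}e^{-\theta(y-x)}\,dy .
\end{equation}
If $I_k$ is a half-line, then $\rho_k(x)$ is the distance from $x$ to its endpoint. In general $\rho_k$ is a smooth concave function comparable to the distance to the boundary; see Lemma \ref{one}. For $x\in R$ put
\[
L_{jk}(x)=\frac{\pi\,\Sigma_{jk}}{2\rho_j(x_j)\rho_k(x_k)},\qquad
F(x)=-\frac12x^\top\Sigma^{-1}x-\frac12\log\det\bigl(\mathrm{Id}+L(x)\bigr).
\]
By Lemma \ref{lower}, $F$ is strictly concave and has a unique maximiser $x^*$ in $R$. We write $L=L(x^*)$ and $[k]=\{1,\ldots,k\}$. A subscript $T\subset[d]$ denotes a principal submatrix, and empty determinants equal $1$. The ordering is found in three steps.

\medskip\noindent
A. Compute $x^*$ and, for $k\le d$,
\[
\lambda_k=\bigl(L(\mathrm{Id}+L)^{-1}\bigr)_{kk}\in(0,1),\qquad v_k=\frac{4\lambda_k^3}{1-\lambda_k}.
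\]
B. Let $\TT$ be a random subset of $[d]$ with $\PP(\TT=T)$ proportional to $\det L_T\prod_{k\in T}v_k$. Build a set $B$ by going through $k=1,\ldots,d$ and including $k$ if and only if
\begin{equation}\label{rule}
\PP\bigl(k\in\TT\,\big|\,\TT\cap[k-1]=B\cap[k-1]\bigr)\ge\lambda_k .
\end{equation}
C. Place the coordinates in $B$ first. The order within $B$ and within its complement is arbitrary.
\medskip

Step B involves no simulation. Let $K_{jk}=\sqrt{v_jv_k}\,L_{jk}$, and add $1$ to the last $d-k$ diagonal entries of $K$. For $C\subset[k]$, the probability $\PP(\TT\cap[k]=C)$ is the principal minor of this matrix on $C\cup\{k+1,\ldots,d\}$, divided by $\det(\mathrm{Id}+K)$.

The number $\lambda_k$ measures how strongly the $k$th constraint binds. Thus $m=\sum_k\lambda_k$ is an effective number of constraints. Finally, let
\[
\omega(t)=t-\frac t2\log(4t^3)-\frac{1-t}2\log(1-t),\qquad 0<t<1 .
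\]

\begin{theo}\label{main}
For every $d$, $\Sigma$ and $R$, the ordering given by Steps A--C satisfies
\begin{equation}\label{chain}
e^{F(x^*)}\le\alpha\le M\le e^{F(x^*)}\exp\Bigl(\sum_{k=1}^d\omega(\lambda_k)\Bigr).
\end{equation}
Consequently,
\begin{equation}\label{unif}
\frac{\EE Z_{MT}^2}{\alpha^2}\le\frac M\alpha\le\min\Bigl\{(2e)^{d/2},\ \Bigl(\frac{ed}m\Bigr)^{3m/2}\Bigr\}.
\end{equation}
\end{theo}

If each $\lambda_k$ is close to $0$ or to $1$, then the same ordering gives an almost perfect sampler.

\begin{theo}\label{vre}
Let $\eta=\sum_{k}\min(\lambda_k,1-\lambda_k)$. The ordering given by Steps A--C satisfies
\[
\alpha/M\ge1-5\eta .
\]
In particular, the relative error vanishes along any family of problems with $\eta\to0$, even if the dimension grows.
\end{theo}

For orthants this condition can be read off a quadratic programme. Let $I_k=(a_k,\infty)$ for all $k$, and let $\bar x$ minimise $x^\top\Sigma^{-1}x$ subject to $x\ge a$. The vector $\bar c=\Sigma^{-1}\bar x$ is non-negative. Put $C=\{k:\bar c_k>0\}$ and
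\[
\kappa=\min\Bigl\{\min_{k\in C}\frac{\bar c_k}{\sqrt{(\Sigma_C^{-1})_{kk}}},\ \min_{k\notin C}\frac{\bar x_k-a_k}{\sqrt{\Sigma_{kk}}}\Bigr\}.
\]

\begin{cor}\label{orth}
For an orthant with $\kappa>0$, the ordering given by Steps A--C satisfies $\alpha/M\ge1-70\,d^2/\kappa^2$.
\end{cor}

\begin{remark}
a) Theorem \ref{main} gives bounded relative error for every family $(\Sigma_u,R_u)$ in fixed dimension. The matrices $\Sigma_u$ may approach a singular matrix at any speed.

b) Markov chain methods approximate log-concave integrals in time polynomial in $d$; see Lov\'asz and Vempala (2006). Our results concern an unbiased estimator and an exact rejection sampler. They do not improve the worst-case complexity of approximating $\alpha$. We assume throughout that the convex programmes are solved exactly.

c) Several ingredients come from other areas. Up to a constant, $-\log\rho_k$ is the one-dimensional entropic barrier of Bubeck and Eldan (2015), and the determinant in $F$ is a regularised form of the volumetric barrier of Vaidya (1996). Related maximum entropy estimates for volumes of polytopes are due to Barvinok and Hartigan (2010) and Barvinok and Rudelson (2024). The first inequality in \eqref{chain} uses the comparison argument of Vaaler (1979). Step B derandomises a determinantal measure in the spirit of Deshpande and Rademacher (2010).
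\end{remark}

\section{Lower bounds}
We first show that the customary ordering cannot replace Steps A--C. Let $N_1,N_2,N_3$ be independent standard Gaussian variables. For $u>1$ put
\begin{equation}\label{ex}
X_1=\frac{N_1}u+\sqrt{\frac{1-u^{-2}}2}\,(N_2+N_3),\qquad X_2=N_2,\qquad X_3=N_3,
\end{equation}
and take $R=(6u/5,\infty)\times(u,\infty)^2$. All variances equal $1$, so the heuristic of Gibson et al.\ (1994) starts with $X_1$.

\begin{theo}\label{bad}
There is $c>0$ such that, for all large $u$, every ordering of \eqref{ex} that starts with $X_1$ and every tilt $\mu$ give $\EE Z^2/\alpha^2\ge cu$.
\end{theo}

Next we show that exponential growth in $d$ is unavoidable.

\begin{theo}\label{expo}
For each $d\ge2$ there are an orthant $R$ and covariance matrices $\Sigma_u$ such that, for any orderings and any tilts $\mu_u$,
\[
\liminf_{u\to\infty}\ \sup_{x\in R}\frac{e^{\psi(x,\mu_u)}}\alpha\ge e^{\lfloor d/2\rfloor},\qquad
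\liminf_{u\to\infty}\frac{\EE Z^2}{\alpha^2}\ge\Bigl(\frac e2\Bigr)^{\lfloor d/2\rfloor}.
\]
\end{theo}

Combining Theorems \ref{main} and \ref{expo}, we obtain
\[
e^{\lfloor d/2\rfloor}\le\sup_{\Sigma,R}\ \min_{\text{orderings}}\frac M\alpha\le(2e)^{d/2}.
\]

\section{Examples}
All examples use the ordering of Section 3.

\medskip\noindent
\underline{\bf Receding orthants}: Let $\Sigma$ be fixed and $R=\{x>ua\}$. Then $\kappa$ is proportional to $u$. It is positive when every active constraint has a positive multiplier $\bar c_k$. In that case Corollary \ref{orth} gives $M/\alpha=1+O(u^{-2})$, and otherwise Theorem \ref{main} still applies. This recovers both conclusions of Botev (2017), with explicit bounds.

\medskip\noindent
\underline{\bf A nearly singular covariance}: In \eqref{ex}, for large $u$ we have $\bar x=(\sqrt{2u^2-2},u,u)$ and $\bar c=(0,u,u)$. The matrix $\Sigma_C$ is the identity, and $\kappa\ge u/5$. So the relative variance is $O(u^{-2})$, whereas with the customary ordering it is at least of order $u$.

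\medskip\noindent
\underline{\bf Narrow rectangles}: Suppose that $I_k$ has length $w_k$, as happens for rounded data. Then $\rho_k\le w_k/2$ by Lemma \ref{one}, and $\eta\le\tr(\mathrm{Id}+L)^{-1}\le\tr L^{-1}$. Theorem \ref{vre} gives
\[
\alpha/M\ge1-\sum_kw_k^2(\Sigma^{-1})_{kk},
\]
however far the rectangle lies in the tail.

\medskip\noindent
\underline{\bf Unions of rectangles}: The event that a Gaussian default portfolio loses more than a given amount is, up to a null set, a disjoint union of rectangles $R_i$. Let $Z_i$ and $M_i$ belong to $R_i$. We use randomised stratification, as in Kortschak and Hashorva (2013). Choose $i$ with probability $M_i/\sum_jM_j$ and return $(Z_i/M_i)\sum_jM_j$. This estimator is unbiased and at most $\sum_jM_j$. Hence its relative second moment is again at most $(2e)^{d/2}$. The set-up cost is proportional to the number of rectangles.

\section{Proofs}
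We begin with a lower bound for $\alpha$ and an upper bound for $M$, both expressed through $x^*$. Let $\theta_k(x)$ be the minimiser in \eqref{rho}. We abbreviate $\rho_k=\rho_k(x_k^*)$ and $\theta_k=\theta_k(x_k^*)$. The numbers
\[
p(T)=\frac{\det L_T}{\det(\mathrm{Id}+L)},\qquad T\subset[d],
\]
are positive and sum to $1$. By Cramer's rule,
\[
\sum_{T\not\ni k}p(T)=\frac{\det(\mathrm{Id}+L_{[d]\setminus\{k\}})}{\det(\mathrm{Id}+L)}=\bigl((\mathrm{Id}+L)^{-1}\bigr)_{kk}=1-\lambda_k .
\]
Thus $\lambda_k=\sum_{T\ni k}p(T)$.

\begin{lem}\label{lower}
We have $\alpha\ge e^{F(x)}$ for all $x\in R$. The function $F$ is strictly concave and attains its maximum at a point $x^*\in R$, where
\begin{equation}\label{kkt}
(\Sigma^{-1}x^*)_k=\lambda_k\theta_k,\qquad k\le d .
\end{equation}
\end{lem}

\begin{proof}
Let $Q=\prod_k(-\rho_k(x_k),\rho_k(x_k))$. Lemma \ref{one} shows that $x+Q\subset R$. Since $Q$ is symmetric,
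\[
\alpha\ge\PP(X\in x+Q)=e^{-x^\top\Sigma^{-1}x/2}\,\EE\bigl[\cosh(x^\top\Sigma^{-1}X)\,\II_{\{X\in Q\}}\bigr].
\]
Now $\cosh\ge1$ and Lemma \ref{vaaler} give $\alpha\ge e^{F(x)}$. Next,
\begin{equation}\label{expand}
\det(\mathrm{Id}+L(x))=\sum_{T\subset[d]}\Bigl(\frac\pi2\Bigr)^{|T|}\det\Sigma_T\,\exp\Bigl(-2\sum_{k\in T}\log\rho_k(x_k)\Bigr).
\end{equation}
Each term is log-convex by Lemma \ref{one}, hence so is the sum. Therefore $F$ is strictly concave. It tends to $-\infty$ if $|x|\to\infty$ or if some $x_k$ approaches a finite endpoint of $I_k$, so the maximum is attained. Differentiating \eqref{expand} and using $(\log\rho_k)'(x)=\theta_k(x)$ gives \eqref{kkt}.
\end{proof}

For $B\subset[d]$ define
\begin{equation}\label{aB}
\alpha_B=e^{-x^{*\top}\Sigma^{-1}x^*/2}\,\frac{\prod_{k\in B}e\rho_k}{\sqrt{\det(2\pi\Sigma_B)}}
=e^{F(x^*)}\Bigl(\frac e2\Bigr)^{|B|}p(B)^{-1/2}.
\end{equation}

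\begin{lem}\label{upper}
Let $B\subset[d]$ be arbitrary and place its coordinates first. Then the minimum defining $M$ is attained, and
\begin{equation}\label{up}
\log M\le\log\alpha_B+\sum_{k\in B}(\lambda_k-1-\log\lambda_k)+\sum_{k\notin B}\lambda_k .
\end{equation}
\end{lem}

\begin{proof}
Expanding the square in \eqref{psi} gives
\[
\psi(x,\mu)=-\frac12x^\top\Sigma^{-1}x+\sum_k\Lambda_k\Bigl(x_k,\frac{z_k(x)-\mu_k}{\sigma_k}\Bigr),
\]
where
\[
\Lambda_k(t,\tau)=\log\int_{I_k}e^{-\tau(y-t)}\varphi_{\sigma_k}(y-t)\,dy .
\]
For $t\in I_k$ the function $\Lambda_k(t,\cdot)$ has positive second derivative and tends to $\infty$ at $\pm\infty$. So for $x\in R$ the minimum $g(x)=\min_\mu\psi(x,\mu)$ is attained at a unique point $\mu(x)$, which depends smoothly on $x$. The choices $\tau=0$ and $\tau=\theta_k(t)$ show that
\begin{equation}\label{two}
\min_\tau\Lambda_k(t,\tau)\le\min\Bigl\{0,\ \log\frac{e\rho_k(t)}{\sqrt{2\pi}\,\sigma_k}\Bigr\}.
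\end{equation}
Hence $g$ tends to $-\infty$ at infinity and at the boundary of $R$, and it has a maximiser $x^\circ\in R$. At this point $\nabla_x\psi(x^\circ,\mu(x^\circ))=\nabla g(x^\circ)=0$.

The Gaussian measure of an interval is a log-concave function of the mean. Thus $\psi$ is concave in $x$ by \eqref{psi}, and $\sup_x\psi(x,\mu(x^\circ))=g(x^\circ)$. On the other hand, $\psi(x^\circ,\mu)\ge g(x^\circ)$ for every $\mu$. We have recovered the saddle point property of Botev (2017):
\[
\log M=\max_{x\in R}g(x).
\]

Use the second bound in \eqref{two} for $k\in B$ and the first for $k\notin B$. Since $B$ comes first, $\prod_{k\in B}\sigma_k^2=\det\Sigma_B$, and so
\[
g(x)\le-\frac12x^\top\Sigma^{-1}x+\sum_{k\in B}\log\bigl(e\rho_k(x_k)\bigr)-\frac12\log\det(2\pi\Sigma_B).
\]
Put $t_k=\theta_k\cdot(x_k-x_k^*)$. Concavity of $\rho_k(\cdot)$ gives $0<\rho_k(x_k)\le(1+t_k)\rho_k$, and in particular $t_k>-1$. Convexity of the quadratic form and \eqref{kkt} give
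\[
-\frac12x^\top\Sigma^{-1}x\le-\frac12x^{*\top}\Sigma^{-1}x^*-\sum_k\lambda_kt_k .
\]
Therefore
\[
g(x)\le\log\alpha_B+\sum_{k\in B}\bigl[\log(1+t_k)-\lambda_kt_k\bigr]-\sum_{k\notin B}\lambda_kt_k .
\]
Taking the supremum of each term over $t_k>-1$ yields \eqref{up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two inequalities in \eqref{chain} follow from Lemma \ref{lower} and \eqref{second}. Let $B$ be the set from Step B. By \eqref{aB} and \eqref{up},
\begin{equation}\label{Mw}
M\le e^{F(x^*)+m}\Bigl(p(B)\prod_{k\in B}4\lambda_k^2\Bigr)^{-1/2}.
\end{equation}
Let $S=\sum_Tp(T)\prod_{k\in T}v_k$. Jensen's inequality gives $S\ge\prod_kv_k^{\lambda_k}$. Multiplying the conditional probabilities of the decisions made in \eqref{rule}, we get
\[
\frac{p(B)\prod_{k\in B}v_k}S=\PP(\TT=B)\ge\prod_{k\in B}\lambda_k\prod_{k\notin B}(1-\lambda_k).
\]
As $v_k=4\lambda_k^2\cdot\lambda_k/(1-\lambda_k)$, this implies
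\[
p(B)\prod_{k\in B}4\lambda_k^2\ge S\prod_{k=1}^d(1-\lambda_k)\ge\prod_{k=1}^d(4\lambda_k^3)^{\lambda_k}(1-\lambda_k)^{1-\lambda_k}.
\]
Inserting this into \eqref{Mw} proves \eqref{chain}.

The derivative $\omega'(t)=\frac12\log\frac{1-t}{4t^3}$ is decreasing and vanishes at $t=1/2$. So $\omega$ is concave, with maximum $\omega(1/2)=\frac12\log(2e)$. Also $-(1-t)\log(1-t)\le t$, whence $\omega(t)\le\frac32t\log(e/t)$. Both bounds in \eqref{unif} now follow from $\sum_k\omega(\lambda_k)\le d\,\omega(m/d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vre}]
We may assume that $\eta<1/5$. Let $B=\{k:\lambda_k>1/2\}$. A union bound gives $p(B)\ge1-\eta$.

We first check that Step B returns this set. For $k\in B$ we have $\lambda_k>4/5$ and $v_k>10$. For $k\notin B$ we have $\lambda_k<1/5$ and $v_k<1/25$. In particular $\prod_{k\in T}v_k$ is largest for $T=B$; call this value $V$. Give each set $T$ the weight $p(T)\prod_{k\in T}v_k$, so that $B$ has weight at least $4V/5$. Suppose that the first $k-1$ decisions agree with $B$.

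If $k\in B$, the sets that miss $k$ have total weight at most $(1-\lambda_k)V/v_k$. The conditional odds of $k\in\TT$ are then at least $8/(1-\lambda_k)>\lambda_k/(1-\lambda_k)$, so $k$ is included. If $k\notin B$, the sets that contain $k$ have total weight at most $\lambda_kv_kV$. The conditional odds are then at most $\lambda_k/20<\lambda_k/(1-\lambda_k)$, so $k$ is excluded.

Since $\lambda-1-\log\lambda\le1-\lambda$ on $[1/2,1]$, Lemma \ref{upper} gives
\begin{equation}\label{Meta}
M\le e^\eta\alpha_B .
\end{equation}
It remains to bound $\alpha/\alpha_B$ from below. For $j\notin B$ let $L_{jB}$ be the row $(L_{jk})_{k\in B}$, and put
\[
G_{jk}=(L_{jB}L_B^{-1})_k,\qquad b_j=L_{jj}-L_{jB}L_B^{-1}L_{jB}^\top .
\]
For $k\in B$ and $j\notin B$, Cramer's rule and block inversion give
\[
\frac{p(B\setminus\{k\})}{p(B)}=(L_B^{-1})_{kk},\qquad
\frac{p(B\cup\{j\})}{p(B)}=b_j,
\]
\[
\frac{p((B\cup\{j\})\setminus\{k\})}{p(B)}=b_j(L_B^{-1})_{kk}+G_{jk}^2 .
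\]
The sets in the numerators are distinct and differ from $B$. Hence $\delta_1=\tr L_B^{-1}$ and $\delta_2=\sum_jb_j+\sum_{j,k}G_{jk}^2$ satisfy
\begin{equation}\label{delta}
\delta_1+\delta_2\le\frac{1-p(B)}{p(B)}\le\frac54\eta<\frac14 .
\end{equation}

Define a random vector $Y$ as follows. The variables $Y_k$, $k\in B$, are independent, with densities $e^{-\theta_ky}/(e\rho_k)$ on $I_k-x_k^*$. Given $Y_B=y$, the other coordinates have the law of $X_{[d]\setminus B}$ given $X_B=y$. By Lemma \ref{one}, for $k\in B$ we have
\[
\EE Y_k=0,\qquad \EE Y_k^2\le\frac{e^2}4\rho_k^2\le2\rho_k^2,\qquad \EE|\theta_kY_k|\le1 .
\]
For $j\notin B$, the variable $Y_j/\rho_j$ is the sum of $\sum_{k\in B}G_{jk}Y_k/\rho_k$ and an independent centred Gaussian variable with variance $2b_j/\pi$. It follows that
\[
\frac12\EE\,Y_B^\top\Sigma_B^{-1}Y_B\le\frac\pi2\delta_1\le2\delta_1,\qquad
\sum_{j\notin B}\frac{\EE Y_j^2}{\rho_j^2}\le2\delta_2<1 .
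\]
As $|\theta_j|\rho_j\le1$, we also have $\EE|\theta_jY_j|\le1$ for $j\notin B$. By Chebyshev's inequality, the event $A=\{x^*+Y\in R\}$ has probability at least $1-2\delta_2$.

Shift the Gaussian density by $x^*$, use \eqref{kkt}, and change the measure to the law of $Y$. This gives $\alpha=\alpha_B\,\EE[e^W\II_A]$, where
\[
W=-\frac12Y_B^\top\Sigma_B^{-1}Y_B+\sum_{k\in B}(1-\lambda_k)\theta_kY_k-\sum_{j\notin B}\lambda_j\theta_jY_j .
\]
The bounds above give $\EE|W|\le2\delta_1+\eta$. Using $e^W\ge1-|W|$ and \eqref{delta}, we find
\[
\frac\alpha{\alpha_B}\ge1-2\delta_2-2\delta_1-\eta\ge1-\frac72\eta .
\]
Together with \eqref{Meta}, this yields $\alpha/M\ge(1-\eta)(1-7\eta/2)\ge1-5\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orth}]
We may assume that $\kappa\ge2\sqrt d$. Here $\rho_k=x_k^*-a_k$ and $\theta_k=1/\rho_k$. So $c=\Sigma^{-1}x^*$ has entries $c_k=\lambda_k/\rho_k>0$. Complementary slackness gives $\bar c^\top(\bar x-a)=0$, and hence
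\[
(x^*-\bar x)^\top\Sigma^{-1}(x^*-\bar x)+\sum_k\rho_k\bar c_k+c^\top(\bar x-a)=\sum_k\rho_kc_k\le d .
\]
All three terms on the left are non-negative. From the second term,
\[
\tr L_C^{-1}=\frac2\pi\sum_{k\in C}\rho_k^2(\Sigma_C^{-1})_{kk}\le\frac{2}{\pi\kappa^2}\sum_{k\in C}(\rho_k\bar c_k)^2\le\frac{2d^2}{\pi\kappa^2}.
\]
From the first term, $|x_k^*-\bar x_k|\le\sqrt{d\,\Sigma_{kk}}$. For $k\notin C$ this gives $\rho_k\ge\kappa\sqrt{\Sigma_{kk}}/2$, and so $\lambda_k\le L_{kk}\le2\pi/\kappa^2$.

By eigenvalue interlacing,
\[
m=\tr L(\mathrm{Id}+L)^{-1}\ge\tr L_C(\mathrm{Id}+L_C)^{-1}\ge|C|-\tr L_C^{-1}.
\]
Therefore
\[
\eta\le\sum_{k\in C}(1-\lambda_k)+\sum_{k\notin C}\lambda_k=|C|-m+2\sum_{k\notin C}\lambda_k
\le\frac{2d^2/\pi+4\pi d}{\kappa^2}\le\frac{14d^2}{\kappa^2},
\]
and Theorem \ref{vre} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bad}]
Given $N_2>u$ and $N_3>u$, the variables $u(N_2-u)$ and $u(N_3-u)$ are stochastically smaller than a standard exponential variable. So under this conditioning $u(X_1-\sqrt2u)$ is tight as $u\to\infty$, and $X_1>6u/5$ with probability tending to $1$. Hence there is a constant $h$ such that $J=[\sqrt2u-h/u,\sqrt2u+h/u]$ satisfies $\PP(X_1\in J\mid X\in R)\ge1/2$ for large $u$.

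Let $q$ be the density of $\tilde X_1$, that is, of $N(\mu_1,1)$ truncated to $(6u/5,\infty)$. If $\mu_1>6u/5$, then $q\le2/\sqrt{2\pi}<1$. Otherwise $q$ is decreasing on its support, so $q(y)\le1$ for $y\ge6u/5+1$. In both cases $\PP(\tilde X_1\in J)\le2h/u$ for large $u$. By the Cauchy--Schwarz inequality,
\[
\frac{\alpha^2}4\le\bigl(\EE Z\,\II_{\{\tilde X_1\in J\}}\bigr)^2\le\frac{2h}u\,\EE Z^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}]
Let first $d=2$. Take $X_1=uN_1+N_2/u$, $X_2=-uN_1+N_2/u$ and $R=(-1/2,\infty)^2$. The problem is symmetric in the two coordinates, so we may start with $X_1$. Put $\sigma^2=u^2+u^{-2}$.

Given $X_1=y$, the sum $X_1+X_2$ has mean $2y/(u^2\sigma^2)$ and variance at most $4/u^2$. Thus $\PP(X_2>-1/2\mid X_1=y)$ tends to $1$ for $y<1/2$ and to $0$ for $y>1/2$. By Chebyshev's inequality it is $O(y^{-2})$ for $y\ge1$, uniformly in large $u$. Let $f_u$ be the density of $X_1+1/2$ given $X\in R$. Dominated convergence shows that $f_u(t)\to1$ for $0<t<1$.

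The density $q_u(t)$ of $\tilde X_1+1/2$ is proportional to $\exp(-\tau_ut-t^2/(2\sigma^2))$ on $(0,\infty)$, for some $\tau_u\in\RR$. Hence
\[
\frac1{q_u(t)}=\int_0^\infty\exp\Bigl(-\tau_u(s-t)-\frac{s^2-t^2}{2\sigma^2}\Bigr)\,ds .
\]
Consider a subsequence along which $\tau_u\to\tau\in[-\infty,\infty]$. By Fatou's lemma, the lower limit of the integral is at least $e^{\tau t}/\tau\ge et$ if $0<\tau<\infty$, and it is infinite otherwise. So $\liminf_u1/q_u(t)\ge et$ for every $t>0$.

Now $\EE[Z\mid\tilde X_1+1/2=t]=\alpha f_u(t)/q_u(t)$. Consequently, for $0<t<1$,
\[
\sup_{x\in R}\frac{e^{\psi(x,\mu_u)}}\alpha\ge\frac{f_u(t)}{q_u(t)},\qquad
\frac{\EE Z^2}{\alpha^2}\ge\int_0^1\frac{f_u(s)^2}{q_u(s)}\,ds .
\]
Letting $u\to\infty$ and then $t\uparrow1$ gives the lower limit $e$ for the first quantity. Fatou's lemma gives $\int_0^1es\,ds=e/2$ for the second.

For general $d$ take $\lfloor d/2\rfloor$ independent copies of this pair. If $d$ is odd, add an independent coordinate restricted to $(0,\infty)$. Under every ordering and tilt, $Z$ is a product of independent estimators, one for each block. Both quantities therefore multiply over the blocks, and the extra coordinate contributes a factor of at least $1$.
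\end{proof}

\appendix
\section{Appendix}
The first lemma collects the properties of the function \eqref{rho}. The second is a Gaussian form of the inequality of Vaaler (1979).

\begin{lem}\label{one}
Let $I\ne\RR$ be an open interval, let $\rho$ be defined by \eqref{rho}, and let $r(x)$ be the distance from $x\in I$ to the boundary of $I$. The infimum in \eqref{rho} is attained at a unique point $\theta(x)$, which depends smoothly on $x$. A random variable $\xi$ with density $e^{-\theta(x)(y-x)}/(e\rho(x))$ on $I$ has mean $x$, and
\[
\frac2e\,r(x)\le\rho(x)\le r(x),\qquad|\theta(x)|\,r(x)\le1,\qquad\Var\xi\le r(x)^2 .
\]
Moreover, $(\log\rho)'=\theta$ and $\rho$ is concave.
\end{lem}

\begin{proof}
Consider the probability densities on $I$ that are proportional to $e^{-\theta y}$. Their mean is a smooth function of $\theta$ with range $I$, and its derivative is minus the variance. The integral in \eqref{rho} is strictly convex in $\theta$ and is stationary exactly when this mean equals $x$. This proves the statements on $\theta(x)$ and $\EE\xi$. It also gives $(\log\rho)'=\theta$ and $\theta'=-1/\Var\xi$.

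After a translation and a reflection we may take $I=(0,b)$ with $b\le\infty$, and $x=r\le b/2$. Then $\theta\ge0$, and
\[
2r\le\int_0^{2r}e^{-\theta(y-r)}\,dy\le e\rho\le\int_0^\infty e^{-(y-r)/r}\,dy=er .
\]
Truncating an exponential law from above lowers its mean, so $\theta r\le1$. Given $\xi>t$, the variable $\xi-t$ has the law of $\xi$ truncated to $(0,b-t)$. Hence $\EE(\xi-t)_+\le r\,\PP(\xi>t)$. Integrating over $t>0$ gives $\EE\xi^2\le2r^2$, that is, $\Var\xi\le r^2$. Finally, $\rho''/\rho=\theta^2-1/\Var\xi\le0$.
\end{proof}

\begin{lem}\label{vaaler}
For $r_1,\ldots,r_d>0$ and $D=\diag(r_1,\ldots,r_d)$,
\[
\PP(|X_k|<r_k,\ k\le d)\ge\det\Bigl(\mathrm{Id}+\frac\pi2D^{-1}\Sigma D^{-1}\Bigr)^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $f_k(y)=\II_{\{|y|<r_k\}}$ and $g_k(y)=\exp(-\pi y^2/(4r_k^2))$. Both have integral $2r_k$. The claim is that $\EE\prod_kf_k(X_k)\ge\EE\prod_kg_k(X_k)$.

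Replace the factors $f_k$ by $g_k$ one at a time. At step $k$, multiply the density of $X$ by the other $d-1$ factors and integrate out all coordinates except the $k$th. The resulting function $h$ is even. It is log-concave, because marginals of log-concave functions are log-concave (Pr\'ekopa (1973)). So $h(y)$ is non-increasing in $|y|$, and $(f_k(y)-g_k(y))(h(y)-h(r_k))\ge0$ for all $y$. Integration gives $\int f_kh\ge\int g_kh$.
\end{proof}

\end{document}
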